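\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\CaP}{\mathbb C\mathrm aP}
\newcommand{\g}{\mathrm g}
\newcommand{\PP}{\mathcal P}
\newcommand{\kn}{\barwedge}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{problem}{\sc Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
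\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Strongly positive curvature under collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettiol and Mendes showed that strongly positive curvature descends along Riemannian submersions. We extend this, with a quantitative estimate, to maps that are only approximate submetries. As a consequence, lower bounds for the curvature operator modulo $4$-forms pass to smooth Gromov--Hausdorff limits of manifolds of bounded dimension, including collapsed limits. Conversely, every closed manifold with strongly positive curvature is the base of a Riemannian submersion from a possibly incomplete manifold with positive curvature operator.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound on sectional curvature can be read off from distances between points. It therefore survives two operations that lower the dimension: Riemannian submersions, and collapse in the Gromov--Hausdorff topology \cite{bgp}. A lower bound on the curvature operator $R$ survives neither. The unit sphere $S^{2n+1}$ has $R=\id$, it fibers over $\CP^n$, and its quotients $S^{2n+1}/\Z_k$ collapse to $\CP^n$, whose curvature operator has a kernel if $n\geq2$. Lott \cite[Remark 1]{lott} observed that the failure under submersions rules out a synthetic notion of $R\geq0$ that is stable under collapse. One can still ask whether a collapsed limit of manifolds with $R\geq\kappa$ satisfies a curvature inequality stronger than $\sec\geq\kappa$.

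For submersions, such an inequality was found by Bettiol and Mendes \cite{bm}. Following Thorpe \cite{thorpe}, regard a $4$-form $\omega$ as a self-adjoint operator on $\Lambda^2T_qM$. Adding it to $R$ changes no sectional curvature. Set
\begin{equation*}
\str_M(q)=\max\big\{\kappa\in\R : R_q+\omega\geq\kappa\id\text{ for some }\omega\in\Lambda^4T_qM\big\}.
\end{equation*}
The conditions $\str>0$ and $\str\geq0$ are known as \emph{strongly positive} and \emph{strongly nonnegative curvature} \cite{bm,bmnonneg,gvz}, and
\begin{equation*}
R\geq\kappa\;\Longrightarrow\;\str\geq\kappa\;\Longrightarrow\;\sec\geq\kappa.
\end{equation*}
The second implication is an equivalence in dimensions $\leq4$, and only in these dimensions; see \cite[Sec.~2.1]{bm} and \cite{zoltek}. Theorem A of \cite{bm} states that the base of a Riemannian submersion has strongly positive curvature if the total space does.

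Our first result says that the same bound survives collapse. Recall that a \emph{submetry} is a map of metric spaces that sends each closed ball onto the closed ball of the same radius about the image of its center.

\begin{mainthm}\label{thm:A}
Let $N_i$ be complete Riemannian manifolds of bounded dimension with $\str_{N_i}\geq\kappa_i$, where $\kappa_i\to\kappa$. Suppose that they converge to a space $X$ in the pointed Gromov--Hausdorff sense. If $M$ is a Riemannian manifold and there is a submetry $X\to M$, for instance if $X=M$, then $\str_M\geq\kappa$. In particular, $M$ has strongly positive curvature if $\kappa>0$.
\end{mainthm}

The closest earlier result is due to Lebedeva and Petrunin \cite{lp}, and was announced in \cite{petrunin}. They proved that curvature tensors converge weakly along \emph{noncollapsing} sequences with a lower sectional curvature bound. This gives Theorem~\ref{thm:A} when $X=M$ and $\dim N_i=\dim M$. Under collapse, the lens spaces above show that the curvature of the limit need not be the limit of the horizontal curvatures. Yamaguchi's theorem \cite{yamaguchi} does provide almost Riemannian submersions $N_i\to M$, but it controls only their first derivatives, which is too little for the Gray--O'Neill formula.

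We deduce Theorem~\ref{thm:A} from a local estimate for \emph{$\varepsilon$-submetries}. These are maps, not necessarily continuous, that are submetries up to an additive error $\varepsilon$ (Definition~\ref{def:sub}). In this estimate, only the Ricci curvature is bounded pointwise.

\begin{mainthm}\label{thm:B}
There is an absolute constant $\ell$ with the following property. Given a Riemannian manifold $M$, a point $q\in M$ and $\Lambda\geq0$, there are $r_0,C_0>0$ such that the following holds for $0<r\leq r_0$, $\varepsilon>0$ and $|\kappa|\leq\Lambda$. Let $B(p,20r)$ be a ball with compact closure and $\Ric\geq-m\Lambda$ in a Riemannian manifold $N$ of dimension $m$. If there is an $\varepsilon$-submetry $\pi\colon B(p,20r)\to M$ with $\pi(p)=q$, then
\begin{equation*}
\str_M(q)\geq\kappa-C_0\,r-C_0\Big(\frac mr\Big)^{\ell}\bigg(\varepsilon^{1/4}+\frac1{\vol B(p,r)}\int_{B(p,r)}(\kappa-\str_N)_+\bigg).
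\end{equation*}
\end{mainthm}

For a Riemannian submersion, letting $\varepsilon\to0$ and then $r\to0$ recovers \cite[Thm.~A]{bm}. The estimate also allows the dimensions in Theorem~\ref{thm:A} to grow like a small power of $1/\varepsilon$. We do not know whether all restrictions on the dimension can be dropped, see Subsection~\ref{subsec:dim}.

The proof replaces $\pi$ by a smooth map $u$ into a chart of $M$, and establishes an averaged Gray--O'Neill formula
\begin{equation*}
\int\chi\,K_M=\int\chi\Big(K_N+\tfrac34|W|^2+\tfrac14\,E_+\kn D\Big)+O(\varepsilon^{1/4}).
\end{equation*}
Here $K_M$ and $K_N$ are unnormalized sectional curvatures, $\chi$ is a cutoff function, and $W$ plays the role of twice the $A$-tensor. The third term has no counterpart for submersions. It is quadratic in the second derivatives of $u$, and our estimates do not make it small. However, it is the Kulkarni--Nomizu product of two positive-semidefinite forms: $E_+\geq0$ by a sharp gradient estimate, and $D\geq0$ by the Bochner formula. So it is a sum of squares of $2$-forms, like $|W|^2$, and adding it cannot decrease $\str$.

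Our next result is a converse to the theorem of Bettiol and Mendes. It shows that no pointwise conclusion stronger than a bound on $\str$ can be drawn, in their theorem or in Theorem~\ref{thm:B}, even from a bound on the curvature operator itself.

\begin{mainthm}\label{thm:C}
Let $M$ be a closed Riemannian manifold and $\kappa\in\R$. Then $\str_M>\kappa$ if and only if there is a surjective Riemannian submersion onto $M$ from a Riemannian manifold, not necessarily complete, with $R>\kappa$.
\end{mainthm}

Finally, Theorem~\ref{thm:A} gives obstructions to collapse that sectional curvature does not detect. Among simply-connected closed homogeneous spaces with $\sec>0$, only the Cayley plane $\CaP^2$ has no homogeneous metric with strongly positive curvature \cite{bm,bmflag}. Liu, Wang and Xu \cite{lwx} recently showed that its symmetric metric is nevertheless a smooth limit of metrics with $\str>0$. A uniform positive bound is impossible, even if collapse is allowed.

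\begin{mainthm}\label{thm:D}
Consider pointed Gromov--Hausdorff limits of complete manifolds of bounded dimension.
\begin{itemize}
\item[(i)] If $\kappa>0$, no limit of manifolds with $\str\geq\kappa$ admits a submetry onto the symmetric space $\CaP^2$.
\item[(ii)] On a closed manifold of dimension $\geq5$, every metric with $\sec>0$ can be $C^1$-approximated by metrics with $\sec>0$ that are not limits of manifolds with $R\geq-\delta_i$, $\delta_i\to0$.
\end{itemize}
\end{mainthm}

Section~\ref{sec:basics} collects the algebraic and metric preliminaries. The map $u$ is constructed in Section~\ref{sec:lift}, and Section~\ref{sec:oneill} contains the averaged formula and the proofs of Theorems~\ref{thm:A} and \ref{thm:B}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:converse}. Section~\ref{sec:remarks} gives the proof of Theorem~\ref{thm:D} and two open problems.

\section{Definitions and Basic Formulas}\label{sec:basics}

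In this section, we express bounds on $\str$ through sums of squares, write curvature in terms of gradient fields, and define $\varepsilon$-submetries. Manifolds are smooth, connected and of dimension $\geq2$. Signs are chosen so that the unit sphere has $R=\id$.

\subsection{Sums of squares}
Let $V$ be a Euclidean space of dimension $n$. The space of self-adjoint operators on $\Lambda^2V$ is the orthogonal sum of $\Lambda^4V$ and the space of algebraic curvature operators. The projection onto $\Lambda^4V$ is the Bianchi map $\mathfrak b$. To a self-adjoint operator $S$ we attach the function
\begin{equation*}
k_S(\xi,\eta)=\langle S(\xi\wedge\eta),\xi\wedge\eta\rangle,\qquad\xi,\eta\in V,
\end{equation*}
which vanishes identically if and only if $S\in\Lambda^4V$, see \cite[Sec.~2.1]{bm}. We give the space of all functions $k_S$ the norm $\max_{|\xi|=|\eta|=1}|k_S(\xi,\eta)|$.

Let $\PP=\{k_S:S\geq0\}$. This is the convex cone of finite sums of squares of $2$-forms, so it is preserved by pullback under linear maps. It is closed, because $4$-forms are traceless, so that $k_S$ determines $\tr S$, which bounds $S\geq0$. By definition,
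\begin{equation}\label{eq:str}
\str(q)\geq\kappa\quad\Longleftrightarrow\quad k_{R_q}-\kappa\,k_{\id}\in\PP.
\end{equation}
Since $k_{\id}$ is an interior point of $\PP$, there is $c_n>0$ such that
\begin{equation}\label{eq:interior}
\operatorname{dist}(k,\PP)\leq\delta\quad\Longrightarrow\quad k+c_n\delta\,k_{\id}\in\PP.
\end{equation}
In particular, $\str$ is a continuous function on any Riemannian manifold.

For symmetric bilinear forms $S$ and $T$ on $V$, we normalize the Kulkarni--Nomizu product as
\begin{equation*}
(S\kn T)(\xi,\eta)=\tfrac12\big(S(\xi,\xi)T(\eta,\eta)+S(\eta,\eta)T(\xi,\xi)\big)-S(\xi,\eta)T(\xi,\eta).
\end{equation*}

\begin{lemma}\label{lem:kn}
If $S=\sum_i\nu_i^2$ and $T=\sum_j\zeta_j^2$ for linear forms $\nu_i,\zeta_j$, then $S\kn T=\frac12\sum_{i,j}(\nu_i\wedge\zeta_j)^2$. In particular, $S\kn T\in\PP$ whenever $S,T\geq0$.
\end{lemma}

\begin{proof}
The product is bilinear, and $(\nu^2\kn\zeta^2)(\xi,\eta)=\frac12\big(\nu(\xi)\zeta(\eta)-\nu(\eta)\zeta(\xi)\big)^2$.
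\end{proof}

\subsection{Gradient fields}\label{subsec:grad}
Let $u=(u^1,\dots,u^n)$ be any smooth map from a Riemannian manifold to $\R^n$. For $\xi,\eta\in\R^n$, put
\begin{equation*}
u_\xi=\textstyle\sum_a\xi_au^a,\qquad X_\xi=\nabla u_\xi,\qquad G(\xi,\eta)=\langle X_\xi,X_\eta\rangle.
\end{equation*}
For functions $S,T$ with values in symmetric forms on $\R^n$, write $\nabla S\kn\nabla T=\sum_j(v_jS)\kn(v_jT)$, where $\{v_j\}$ is an orthonormal basis of the tangent space. Set
\begin{align*}
K_u(\xi,\eta)&=\langle R(X_\xi\wedge X_\eta),X_\xi\wedge X_\eta\rangle,\\
L_u(\xi,\eta)&=X_\xi X_\xi G(\eta,\eta)+X_\eta X_\eta G(\xi,\xi)-(X_\xi X_\eta+X_\eta X_\xi)G(\xi,\eta),\\
Q_u(\xi,\eta)&=(\nabla G\kn\nabla G)(\xi,\eta),\qquad Z_u(\xi,\eta)=[X_\xi,X_\eta].
\end{align*}
The next identity is the cometric formula of Micheli, Michor and Mumford \cite{mmm}, who also used it to derive O'Neill's formula \cite{mmm2}.

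\begin{lemma}\label{lem:cometric}
$K_u=\frac12L_u-\frac14Q_u-\frac34|Z_u|^2$.
\end{lemma}

\begin{proof}
Write $X=X_\xi$, $Y=X_\eta$, $Z=[X,Y]$, $a=|X|^2$, $b=\langle X,Y\rangle$ and $c=|Y|^2$. Since $\nabla X$ and $\nabla Y$ are symmetric,
\begin{equation*}
2\nabla_XX=\nabla a,\quad2\nabla_YY=\nabla c,\quad2\nabla_XY=\nabla b+Z,\quad2\nabla_YX=\nabla b-Z.
\end{equation*}
It follows that
\begin{align*}
\langle\nabla_X\nabla_YY,X\rangle&=\tfrac12XXc-\tfrac14\langle\nabla a,\nabla c\rangle,\\
-\langle\nabla_Y\nabla_XY,X\rangle&=-YXb+\tfrac12YYa+\tfrac14|\nabla b|^2-\tfrac14|Z|^2,\\
-\langle\nabla_ZY,X\rangle&=-\langle\nabla_XY,Z\rangle=-\tfrac12(XY-YX)b-\tfrac12|Z|^2.
\end{align*}
The left sides add up to $K_u$, and $Q_u=\langle\nabla a,\nabla c\rangle-|\nabla b|^2$.
\end{proof}

\subsection{Almost submetries}

\begin{definition}\label{def:sub}
A map $\pi\colon B(p,\varrho)\to M$, defined on a ball of $N$, is an \emph{$\varepsilon$-submetry} if:
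\begin{itemize}
\item[(S1)] $d(\pi y,\pi w)\leq d(y,w)+\varepsilon$ for all $y,w\in B(p,\varrho)$;
\item[(S2)] whenever $y\in B(p,\varrho)$ and $z\in M$ satisfy $d(p,y)+d(\pi y,z)+\varepsilon<\varrho$, there is a point $\bar z$ with $d(y,\bar z)\leq d(\pi y,z)+\varepsilon$ and $d(\pi\bar z,z)\leq\varepsilon$.
\end{itemize}
\end{definition}

This property passes to smaller concentric balls. By lifting curves horizontally, one sees that a Riemannian submersion is an $\varepsilon$-submetry, for every $\varepsilon>0$, on each ball with compact closure.

\begin{example}\label{ex:gh}
Let complete manifolds $N_i$ converge to $X$ in the pointed sense, let $\Pi\colon X\to M$ be a submetry, and let $q\in M$. Choose $o\in\Pi^{-1}(q)$. There are $\delta_i\to0$, points $p_i\in N_i$, and maps $F_i\colon B(p_i,2)\to X$ with $F_i(p_i)=o$ that distort distances by at most $\delta_i$, and whose images come within $\delta_i$ of each point of $B(o,1)$. Then $\pi_i=\Pi\circ F_i$ is a $2\delta_i$-submetry on $B(p_i,1)$. Indeed, (S1) holds because $\Pi$ is $1$-Lipschitz. For (S2), take $z'\in\Pi^{-1}(z)$ with $d(F_iy,z')\leq d(\pi_iy,z)$. Then $z'\in B(o,1)$, and any $\bar z$ with $d(F_i\bar z,z')\leq\delta_i$ has the required properties.
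\end{example}

\section{Lifting Coordinates}\label{sec:lift}

In this section, we lift a chart of $M$ along an $\varepsilon$-submetry. The resulting map is a curved analogue of the almost splitting maps of Cheeger and Colding \cite{cc}. We give the construction in full, since the rates in the estimates matter.

\subsection{Conventions}\label{subsec:conv}
Here and in Section~\ref{sec:oneill}, we are in the setting of Theorem~\ref{thm:B}, with $n=\dim M$. Let $x=(x^1,\dots,x^n)$ be normal coordinates at $q$. Choose $r_0\leq\frac12$, with $2\Lambda r_0^2\leq1$, so small that $U=B(q,30r_0)$ is strongly convex and has compact closure in the chart, and $\Hess\frac12d(\cdot,z)^2\geq\frac12\g$ on $U$ for all $z\in U$. We identify $U$ with a ball in $\R^n$ by means of $x$, and put
\begin{equation*}
Y_\xi=\nabla x_\xi,\qquad\Gamma(\xi,\eta)=\langle Y_\xi,Y_\eta\rangle,\qquad B_j=B(p,jr),\qquad t=\sqrt\varepsilon.
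\end{equation*}

The symbol $C_0$ denotes constants that depend only on $M$, $q$ and $\Lambda$. The symbols $C,C_1,C_2$ denote quantities of the form $C_0(m/r)^\ell$, with $\ell$ absolute. Both $C_0$ and $C$ may increase from line to line, and $O(\delta)$ is a quantity bounded by $C\delta$ in absolute value. If $t\geq1/C$, then Theorem~\ref{thm:B} holds trivially after enlarging the constants, because $\kappa-\str_M(q)\leq C_0$. So we assume that $t$ is smaller than each of the finitely many quantities $1/C$ that we need. In particular, $\varepsilon\leq t\leq r$, and $\pi$ takes values in $U$.

Differential inequalities for Lipschitz functions are meant in the sense of distributions. For $z\in B_7$, we have $B_5\subset B(z,12r)\subset B_{19}$, so Laplacian comparison gives
\begin{equation}\label{eq:lap}
\Delta\,d(\cdot,z)^2\leq C\quad\text{on }B_5.
\end{equation}
A \emph{test function} is a function $\varphi$ on $U$ with $C^2$-norm at most $C_0$. We only use the test functions $\pm x_\xi$, $x_\xi^2$ and $\Gamma(\xi,\xi)$, with $|\xi|=1$.

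\subsection{Lipschitz lifts}
We first lift test functions by a Hopf--Lax type formula.

\begin{lemma}\label{lem:lift}
For each test function $\varphi$, there is a $C$-Lipschitz function $\bar\varphi$ on $B_5$ such that
\begin{equation*}
\bar\varphi=\varphi\circ\pi+O(\varepsilon),\qquad|\nabla\bar\varphi|^2=|\nabla\varphi|^2\circ\pi+O(t)\ \text{ a.e.},\qquad\Delta\bar\varphi\leq C.
\end{equation*}
\end{lemma}

\begin{proof}
After scaling, assume that $|\varphi|,|\nabla\varphi|,|\Hess\varphi|\leq1$. For $y\in B_5$, set $z=\exp_{\pi y}(-r\nabla\varphi)\in U$. The function $\frac1{2r}d(\cdot,z)^2-\varphi$ is convex on $U$ and has a critical point at $\pi y$. Hence, for $w\in B_5$,
\begin{equation*}
\varphi(\pi w)\leq\varphi(\pi y)+\tfrac1{2r}\big(d(\pi w,z)^2-d(\pi y,z)^2\big).
\end{equation*}
Let $\bar z=\bar z(y)\in B_7$ be given by (S2). Together with (S1), this yields
\begin{equation}\label{eq:zbar}
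d(\pi w,z)\leq d(w,\bar z)+2\varepsilon,\qquad\big|d(y,\bar z)-d(\pi y,z)\big|\leq2\varepsilon.
\end{equation}
Thus, the $C$-Lipschitz function
\begin{equation*}
F_y(w)=\varphi(\pi y)+\tfrac1{2r}\big(d(w,\bar z)^2-d(y,\bar z)^2\big)+d(w,y)^2
\end{equation*}
satisfies $F_y(y)=\varphi(\pi y)$ and
\begin{equation}\label{eq:barrier}
F_y(w)\geq\varphi(\pi w)+d(w,y)^2-C\varepsilon.
\end{equation}

Let $\bar\varphi$ be the minimum of the $F_y$, as $y$ ranges over a finite $\varepsilon$-dense subset of $B_5$. By \eqref{eq:lap}, we have $\Delta F_y\leq C$, and this inequality passes to finite minima. Choosing $y$ within $\varepsilon$ of $w$ gives $\bar\varphi(w)\leq\varphi(\pi w)+C\varepsilon$. By \eqref{eq:barrier}, the first claim follows, and any $y$ that realizes the minimum at $w$ satisfies $d(w,y)\leq Ct$. At almost every $w$, all the functions involved are differentiable, and $\nabla\bar\varphi(w)=\nabla F_y(w)$ for such a $y$. Using \eqref{eq:zbar} and $d(\pi y,z)=r|\nabla\varphi|(\pi y)$, we get
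\begin{equation*}
|\nabla\bar\varphi|(w)=\tfrac1rd(w,\bar z)+O(t)=|\nabla\varphi|(\pi y)+O(t)=|\nabla\varphi|(\pi w)+O(t).\qedhere
\end{equation*}
\end{proof}

\subsection{Heat flow}
Fix a domain $\Omega$ with smooth boundary such that $B_4\subset\Omega$ and $\overline\Omega\subset B_5$. Let $P_s$ be its Dirichlet heat semigroup. Parts (iii) and (iv) below are local forms of the Bakry--\'Emery gradient estimates, cf.~\cite{bgl}.

\begin{lemma}\label{lem:heat}
Let $0<s\leq1$, and let $f$ be a bounded measurable function on $\Omega$.
\begin{itemize}
\item[(i)] If $y\in B_3$, then $P_s\big(d(\cdot,y)^4\big)(y)\leq Cs^2$ and $0\leq1-P_s1(y)\leq Cs$.
\item[(ii)] If $s\leq2t$ and $f\leq\varphi\circ\pi+O(t)$ a.e.\ for a test function $\varphi$, then $P_sf\leq\varphi\circ\pi+O(t)$ on $B_3$.
\item[(iii)] $s\,|\nabla P_sf|^2\leq C\,P_s(f^2)$ on $B_2$.
\item[(iv)] If $f$ is Lipschitz, then $|\nabla P_sf|^2\leq P_s(|\nabla f|^2)+C\big(P_s(f^2)-(P_sf)^2\big)$ on $B_2$.
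\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:lap}, we can choose $C_1$ with $\Delta d(\cdot,y)^2\leq C_1-4$. The function $\Psi=d(\cdot,y)^2+C_1s$ then satisfies
\begin{equation*}
(\partial_s-\Delta)\Psi\geq4,\qquad(\partial_s-\Delta)\Psi^2\geq8\Psi-8\,d(\cdot,y)^2\geq0.
\end{equation*}
Also $\Psi\geq r^2$ on $\partial\Omega$. The weak maximum principle gives $P_s(d(\cdot,y)^4)\leq\Psi^2$ and $1-P_s1\leq\Psi/r^2$. Now evaluate at $y$.

(ii) Choose $c\leq C$ with $c\geq|\bar\varphi|$. By Lemma~\ref{lem:lift}, the function $\bar\varphi+c+Cs$ is a nonnegative supersolution, so it dominates $P_s(\bar\varphi+c)$. Hence $P_s\bar\varphi\leq\bar\varphi+Cs+c(1-P_s1)$. The claim follows from (i), since $f\leq\bar\varphi+Ct$.

(iii) and (iv). Let $0\leq\theta\leq1$ be a smooth nonincreasing function of $d(p,\cdot)$, equal to $1$ on $B_2$ and supported in $B_3$. By Laplacian comparison, we can arrange that $|\nabla\theta|\leq C$ and $\Delta\theta^2\geq-C$. Suppose first that $f\in C_c^\infty(\Omega)$, and let $v=P_sf$. The Bochner formula gives
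\begin{align*}
(\partial_s-\Delta)\big(\theta^2|\nabla v|^2\big)&\leq-2\theta^2|\Hess v|^2+8\theta|\nabla\theta||\Hess v||\nabla v|+C|\nabla v|^2\\
&\leq2C_2|\nabla v|^2.
\end{align*}
Since $(\partial_s-\Delta)v^2=-2|\nabla v|^2$, the functions $s\theta^2|\nabla v|^2+(C_2+1)v^2$ and $\theta^2|\nabla v|^2+C_2v^2$ are subsolutions for $s\leq1$. They vanish on $\partial\Omega$, so
\begin{equation*}
s\theta^2|\nabla v|^2\leq(C_2+1)P_s(f^2),\qquad\theta^2|\nabla v|^2+C_2v^2\leq P_s\big(\theta^2|\nabla f|^2+C_2f^2\big).
\end{equation*}
As $P_s$ has a smooth bounded kernel, these inequalities extend to general $f$ by approximation in $L^2(\Omega)$ and, for the second one, also in $H^1(B_3)$.
\end{proof}

\subsection{Smooth lifts}
Let $\mu$ be the volume measure of $B_1$, normalized to have mass $1$. The cutoff function below is of the kind introduced in \cite{cc}; we obtain it from the heat flow, as in \cite{mn}.

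\begin{proposition}\label{prop:coord}
There are a smooth map $u\colon B_1\to\R^n$ with $|u|\leq2r$, and a function $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\int\chi\,\dd\mu\geq\frac14$, such that the following hold. Here $G$ is defined from $u$ as in Subsection~\ref{subsec:grad}, and $E=\Gamma\circ u-G$.
\begin{itemize}
\item[(i)] $|\nabla u|+|\Delta u|+|\nabla\chi|+|\Delta\chi|\leq C$ and $|\nabla\Delta u|\leq Ct^{-1/2}$;
\item[(ii)] $E(\xi,\xi)\geq-Ct|\xi|^2$ at every point;
\item[(iii)] $\int_{\supp\chi}|E|\,\dd\mu\leq Ct$;
\item[(iv)] $\int_{\supp\chi}\big(|\Hess u|^2+|\Hess\chi|^2\big)\,\dd\mu\leq C$.
\end{itemize}
\end{proposition}

\begin{proof}
For $0<\tau\leq\frac12$, put $J_\tau f=\frac1\tau\int_\tau^{2\tau}P_sf\,\dd s$, so that $\Delta J_\tau f=\frac1\tau(P_{2\tau}f-P_\tau f)$.

\emph{The map $u$.} Let $f^a$ be the lift of $x^a$ given by Lemma~\ref{lem:lift}, and set $u^a=J_tf^a$. By Lemma~\ref{lem:heat}(ii), applied to $\pm f^a$, we have $P_sf^a=x^a\circ\pi+O(t)$ on $B_3$ for $s\leq2t$. Therefore
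\begin{equation}\label{eq:close}
u=x\circ\pi+O(t),\qquad|\Delta u|\leq C,
\end{equation}
and $|u|\leq2r$ on $B_1$. The function $h=P_tf^a-f^a$ is $O(t)$ on $B_3$ and $O(1)$ on $\Omega$. So, for $y\in B_2$, we have $h^2\leq C(t^2+d(\cdot,y)^4)$ on $\Omega$, and $P_t(h^2)(y)\leq Ct^2$ by Lemma~\ref{lem:heat}(i). Since $\Delta u^a=\frac1tP_th$, Lemma~\ref{lem:heat}(iii) gives $|\nabla\Delta u^a|\leq Ct^{-1/2}$.

Let $|\xi|=1$, let $f$ be the lift of $x_\xi$, and let $t\leq s\leq2t$. Lemmas~\ref{lem:lift} and \ref{lem:heat}(ii) give, on $B_3$,
\begin{equation*}
P_s(|\nabla f|^2)\leq\Gamma(\xi,\xi)\circ\pi+Ct,\quad P_s(f^2)\leq x_\xi^2\circ\pi+Ct,\quad P_sf=x_\xi\circ\pi+O(t).
\end{equation*}
By Lemma~\ref{lem:heat}(iv), $|\nabla P_sf|^2\leq\Gamma(\xi,\xi)\circ\pi+Ct$ on $B_2$. Moreover, $f-\sum\xi_af^a=O(t^2)$, so $|\nabla P_s(f-\sum\xi_af^a)|\leq Ct^{3/2}$ by Lemma~\ref{lem:heat}(iii). Averaging in $s$ and using \eqref{eq:close}, we obtain $|\nabla u_\xi|^2\leq\Gamma(\xi,\xi)\circ u+Ct$. This proves (ii) and the bound on $\nabla u$.

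\emph{The function $\chi$.} Let $\rho=d(p,\cdot)$ and $\delta=r/(10m)$. By Lemma~\ref{lem:heat}(i) and H\"older's inequality, $|P_s\rho-\rho|\leq C\sqrt s$ on $B_3$. So there is $\tau\geq1/C$ for which $|J_\tau\rho-\rho|\leq\delta$ on $B_1$. By Lemma~\ref{lem:heat}(iii), we have $|\nabla J_\tau\rho|+|\Delta J_\tau\rho|\leq C$ there. Let $\chi$ be the composition of $J_\tau\rho$ with a smooth function $\R\to[0,1]$, of $C^2$-norm at most $C$, that equals $1$ on $(-\infty,r-4\delta]$ and $0$ on $[r-3\delta,\infty)$. Then (i) holds, $\chi=1$ where $\rho\leq r-5\delta$, and $\chi=0$ where $\rho\geq r-2\delta$. Since $\Ric\geq-2\Lambda(m-1)$, $2\Lambda r^2\leq1$, and $s^{-2}\sinh s$ decreases on $(0,1]$, the Bishop--Gromov inequality gives
\begin{equation*}
\int\chi\,\dd\mu\geq\frac{\vol B(p,r-5\delta)}{\vol B(p,r)}\geq\Big(1-\frac1{2m}\Big)^{2m}\geq\frac14.
\end{equation*}

\emph{Integral bounds.} Let $0\leq\chi_0\leq1$ be a $C$-Lipschitz function with compact support in $B_1$ that equals $1$ on $\supp\chi$. Choose $c\leq Ct$ with $|u^a-f^a|\leq c$ on $B_1$, and put $w=c+u^a-f^a\in[0,2c]$. Testing $\Delta(f^a+u^a)\leq C$ against $\chi_0w$ gives
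\begin{align*}
\int\chi_0\big(|\nabla f^a|^2-|\nabla u^a|^2\big)\dd\mu&=-\int\chi_0\langle\nabla(f^a+u^a),\nabla w\rangle\,\dd\mu\\
&\leq\int w\big(C\chi_0+\langle\nabla(f^a+u^a),\nabla\chi_0\rangle\big)\dd\mu\leq Ct.
\end{align*}
By Lemma~\ref{lem:lift} and \eqref{eq:close}, summing over $a$ yields $\int\chi_0\tr E\,\dd\mu\leq Ct$. Together with (ii), this implies (iii).

Finally, let $v$ be $u^a$ or $\chi$. Integrating the Bochner formula against $\chi_0^2$ gives
\begin{align*}
\int\chi_0^2|\Hess v|^2\dd\mu=\int\Big(&-2\chi_0\Hess v(\nabla\chi_0,\nabla v)+\chi_0^2(\Delta v)^2\\
&+2\chi_0\,\Delta v\,\langle\nabla\chi_0,\nabla v\rangle-\chi_0^2\Ric(\nabla v,\nabla v)\Big)\dd\mu.
\end{align*}
By (i), the right side is at most $\frac12\int\chi_0^2|\Hess v|^2\dd\mu+C$, which proves (iv).
\end{proof}

\section{An Approximate Gray--O'Neill Formula}\label{sec:oneill}

We now apply Lemma~\ref{lem:cometric} to the map $u$ of Proposition~\ref{prop:coord} and to the chart $x$ of $M$, and compare the results term by term. Integrating curvature by parts along gradient fields is also the idea behind Gigli's distributional curvature tensor \cite{gigli}. What we need in addition is the sign of the quadratic terms that remain.

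\subsection{The formula}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and write $\widehat\psi=\psi\circ u$ for a function $\psi$ on $U$. Define functions $c_a(\xi,\eta)$ on $U$ by $[Y_\xi,Y_\eta]=\sum_ac_a(\xi,\eta)Y_{e_a}$. On $B_1$, define a vector-valued $2$-form $W$ and symmetric forms $E_+$ and $D$ on $\R^n$ by
\begin{align*}
W(\xi,\eta)&=[X_\xi,X_\eta]-\textstyle\sum_a\widehat{c}_a(\xi,\eta)\,X_{e_a},\\
E_+(\xi,\xi)&=E(\xi,\xi)+Ct|\xi|^2,\\
D(\xi,\xi)&=2|\Hess u_\xi|^2+2\Ric(X_\xi,X_\xi)+2m\Lambda|X_\xi|^2,
\end{align*}
where $C$ is the constant in Proposition~\ref{prop:coord}(ii). Both $E_+$ and $D$ are positive-semidefinite. Since $W$ is bilinear and skew-symmetric, and by Lemma~\ref{lem:kn},
\begin{equation}\label{eq:signs}
|W|^2\in\PP\quad\text{and}\quad E_+\kn D\in\PP\quad\text{at every point of }B_1.
\end{equation}

\begin{theorem}\label{thm:oneill}
Uniformly in unit vectors $\xi,\eta\in\R^n$,
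\begin{equation*}
\int\chi\,\widehat{K_x}\,\dd\mu=\int\chi\Big(K_u+\tfrac34|W|^2+\tfrac14\,E_+\kn D\Big)\dd\mu+O(\sqrt t).
\end{equation*}
\end{theorem}

\begin{proof}
Write $F\approx F'$ if $\int\chi(F-F')\,\dd\mu=O(\sqrt t)$. Below, $\psi$ and $\psi'$ stand for functions on $U$ built from $\Gamma$ and its derivatives, so their $C^2$-norms are at most $C_0$. The chain rule and Proposition~\ref{prop:coord}(i) give $|\nabla\widehat\psi|+|\Delta\widehat\psi|\leq C$, and
\begin{equation}\label{eq:chain}
X_\xi\widehat\psi=\widehat{Y_\xi\psi}-\sum_bE(\xi,e_b)\,\widehat{\partial_b\psi},\qquad\langle\nabla\widehat\psi,\nabla\widehat{\psi'}\rangle=\langle\nabla\psi,\nabla\psi'\rangle\circ u+O(|E|).
\end{equation}
Let $\mathsf e$ be the value of $E$ on any fixed pair of unit vectors. We claim that:
\begin{itemize}
\item[(a)] $F\approx0$ if $F=O(|E|)$;
\item[(b)] $V\mathsf e\approx0$ if $V$ is a vector field with $|V|+|\dv V|\leq C$, such as $\widehat\psi X_\xi$ or $\nabla\widehat\psi$;
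\item[(c)] $X_\xi X_\eta\mathsf e\approx0$.
\end{itemize}
Indeed, (a) follows from Proposition~\ref{prop:coord}(iii), and so does (b), because $\int\chi V\mathsf e\,\dd\mu=-\int\mathsf e\dv(\chi V)\,\dd\mu$. For (c), put $h=\dv(\chi X_\xi)=\langle\nabla\chi,X_\xi\rangle+\chi\Delta u_\xi$. Two integrations by parts give
\begin{align*}
\Big|\int\chi X_\xi X_\eta\mathsf e\,\dd\mu\Big|&=\Big|\int\mathsf e\,(X_\eta h+h\Delta u_\eta)\,\dd\mu\Big|\\
&\leq C\int_{\supp\chi}|E|\big(t^{-1/2}+|\Hess u|+|\Hess\chi|\big)\dd\mu.
\end{align*}
Since $|E|\leq C$, we have $\int_{\supp\chi}|E|^2\dd\mu\leq Ct$. So (c) follows from the Cauchy--Schwarz inequality and Proposition~\ref{prop:coord}(iii) and (iv).

\emph{The term $L$.} Using \eqref{eq:chain} twice, together with (a) and (b), we get $X_\xi X_\eta\widehat\psi\approx(Y_\xi Y_\eta\psi)\circ u$. Since $G=\widehat\Gamma-E$, this and (c) give
\begin{equation}\label{eq:L}
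L_u\approx\widehat{L_x}.
\end{equation}

\emph{The term $Z$.} Put $Z_0=\sum_a\widehat c_aX_{e_a}$, so that $W=Z_u-Z_0$. By (a), we have $|Z_0|^2\approx|Z_x|^2\circ u$. Moreover,
\begin{equation*}
\langle Z_u,X_{e_a}\rangle=[X_\xi,X_\eta]u^a=X_\xi G(\eta,e_a)-X_\eta G(\xi,e_a),
\end{equation*}
and the same identity holds on $M$, with $Y$ and $\Gamma$ in place of $X$ and $G$. Multiply by $\widehat c_a$, sum over $a$, and use \eqref{eq:chain}, (a) and (b). This gives $\langle Z_u,Z_0\rangle\approx|Z_x|^2\circ u$. Expanding $|W|^2$, we conclude that
\begin{equation}\label{eq:Z}
|Z_u|^2\approx|Z_x|^2\circ u+|W|^2.
\end{equation}

\emph{The term $Q$.} By \eqref{eq:chain}, (a) and (b),
\begin{equation*}
Q_u=\nabla\widehat\Gamma\kn\nabla\widehat\Gamma-2\,\nabla\widehat\Gamma\kn\nabla E+\nabla E\kn\nabla E\approx\widehat{Q_x}+\nabla E\kn\nabla E.
\end{equation*}
As $E_+-E$ is constant, the product rule gives
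\begin{equation*}
\nabla E\kn\nabla E=\tfrac12\Delta(E_+\kn E_+)-E_+\kn\Delta E.
\end{equation*}
We have $|E_+|\leq C$, $\int_{\supp\chi}|E_+|\,\dd\mu\leq Ct$ and $|\Delta\chi|\leq C$, so $\Delta(E_+\kn E_+)\approx0$. By the Bochner formula,
\begin{equation*}
-\Delta E(\xi,\xi)=2|\Hess u_\xi|^2+2\Ric(X_\xi,X_\xi)+2\langle X_\xi,\nabla\Delta u_\xi\rangle-\Delta\widehat\Gamma(\xi,\xi).
\end{equation*}
Thus $-\Delta E=D+O(t^{-1/2})$ pointwise. Using the integral bound on $E_+$ again, we get $-E_+\kn\Delta E\approx E_+\kn D$, and hence
\begin{equation}\label{eq:Q}
Q_u\approx\widehat{Q_x}+E_+\kn D.
\end{equation}

By Lemma~\ref{lem:cometric}, the relations \eqref{eq:L}, \eqref{eq:Z} and \eqref{eq:Q} combine to $K_u\approx\widehat{K_x}-\frac34|W|^2-\frac14E_+\kn D$.
\end{proof}

\subsection{Stability of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\mathcal I=\int(\kappa-\str_N)_+\,\dd\mu$. At each point of $B_1$, we pull back \eqref{eq:str} by the linear map $\xi\mapsto X_\xi$, using the lower bound $\kappa-(\kappa-\str_N)_+$ for $\str_N$. Since $|X_\xi\wedge X_\eta|^2=(G\kn G)(\xi,\eta)$, this gives
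\begin{equation*}
K_u-\big(\kappa-(\kappa-\str_N)_+\big)\,G\kn G\in\PP.
\end{equation*}
Note that $|G|\leq C$ and $G\kn G=\widehat\Gamma\kn\widehat\Gamma+O(|E|)$. Integrate against $\chi\,\dd\mu$ and use Theorem~\ref{thm:oneill}, \eqref{eq:signs} and Proposition~\ref{prop:coord}(iii). As $\PP$ is a closed convex cone, we obtain
\begin{equation*}
\operatorname{dist}\Big(\int\chi\,\big(K_x-\kappa\,\Gamma\kn\Gamma\big)\circ u\;\dd\mu,\ \PP\Big)\leq C\big(\sqrt t+\mathcal I\big).
\end{equation*}
Since $|u|\leq2r$, the function $(K_x-\kappa\,\Gamma\kn\Gamma)\circ u$ stays within $C_0r$ of the value of $K_x-\kappa\,\Gamma\kn\Gamma$ at $q$, which is $k_{R_q}-\kappa\,k_{\id}$. Dividing by $\int\chi\,\dd\mu\geq\frac14$ gives
\begin{equation*}
\operatorname{dist}\big(k_{R_q}-\kappa\,k_{\id},\,\PP\big)\leq C_0r+C\big(\varepsilon^{1/4}+\mathcal I\big).
\end{equation*}
The theorem now follows from \eqref{eq:interior} and \eqref{eq:str}.
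\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $q\in M$, $\Lambda=\sup_i|\kappa_i|$ and $m_i=\dim N_i$. Since $\sec_{N_i}\geq\kappa_i$, we have $\Ric_{N_i}\geq-m_i\Lambda$. Example~\ref{ex:gh} provides $\varepsilon_i$-submetries $B(p_i,1)\to M$ that take $p_i$ to $q$, with $\varepsilon_i\to0$. For $r\leq\min\{r_0,\frac1{20}\}$, Theorem~\ref{thm:B} gives
\begin{equation}\label{eq:final}
\str_M(q)\geq\kappa_i-C_0r-C_0(m_i/r)^\ell\varepsilon_i^{1/4}.
\end{equation}
Let $i\to\infty$, and then $r\to0$.
\end{proof}

\begin{remark}
The argument is local on $X$. So the bound $\str\geq\kappa$ also holds on each open subset of a singular limit $X$ that is locally isometric to a Riemannian manifold, such as the regular part of an orbifold.
\end{remark}

\section{Submersions from Positive Curvature Operator}\label{sec:converse}

In this section, we prove Theorem~\ref{thm:C}. We use the Gray--O'Neill formula in the form given by Bettiol and Mendes \cite[Sec.~2.2]{bm}. For a Riemannian submersion with horizontal space $\mathcal H$, the curvature operators $R$ of the base and $\overline R$ of the total space are related, as bilinear forms, by
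\begin{equation}\label{eq:bm}
R=\overline R|_{\Lambda^2\mathcal H}+3\alpha-3\mathfrak b(\alpha),\qquad\langle\alpha(X\wedge Y),X'\wedge Y'\rangle=\langle A_XY,A_{X'}Y'\rangle,
\end{equation}
where $A_XY$ is half the vertical part of the bracket of horizontal lifts. Since $\alpha\geq0$, the inequality $\overline R>\kappa$ implies $\str>\kappa$ on the base. It remains to prove the other direction.

\begin{theorem}\label{thm:converse}
If $(M,\g)$ is closed and $\str_M>\kappa$, then there is an open disk bundle over $M$ with a metric that has $R>\kappa$ and makes the projection a Riemannian submersion.
\end{theorem}

\begin{proof}
Choose $\kappa'$ with $\kappa<\kappa'<\min\str_M$. By a partition of unity, there is a smooth $4$-form $\omega$ such that $R+\omega-\kappa'\id>0$. Using local orthonormal coframes for this positive-definite form on $\Lambda^2TM$, and cutoff functions whose squares add up to $1$, we find smooth $2$-forms $\Phi_1,\dots,\Phi_k$ with
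\begin{equation}\label{eq:Phi}
R+\omega-\kappa'\id=\tfrac34\textstyle\sum_j\Phi_j\otimes\Phi_j.
\end{equation}
We construct the metric near a section that has no horizontal tangent directions.

\emph{Step 1: a steep section.} Take an immersion $\iota\colon M\to\R^l$ with $|\dd\iota(v)|\geq|v|$ for all $v$. Let $S$ be the round sphere of dimension $2l-1$ and curvature $|\kappa|+1$. It contains a flat Clifford torus, so there is an isometric immersion $\R^l\to S$. Let $\psi\colon M\to S$ be its composition with $\sigma\iota$, where $\sigma\geq1$ is a constant chosen below. Give $N_1=M\times S$ the product metric $\g_1$, with curvature operator $R_1$, and let $\Sigma\subset N_1$ be the graph of $\psi$. Along $\Sigma$, the subbundles $H=TM\oplus0$ and $T\Sigma$ intersect trivially. Hence there is a smooth projection $\Pi\colon TN_1|_\Sigma\to H\cong TM$ that vanishes on $T\Sigma$.

\emph{Step 2: prescribing the $A$-tensor.} There are $1$-forms $\theta_j$ on $N_1$ such that $\theta_j=0$ and $\dd\theta_j=\Pi^*\Phi_j$ at all points of $\Sigma$. Indeed, let $y^1,\dots,y^{2l-1}$ be local defining functions of $\Sigma$. Since $\Pi$ vanishes on $T\Sigma$, we can write $\Pi^*\Phi_j=\sum f_{ab}\,\dd y^a\wedge\dd y^b$ along $\Sigma$, and $\sum f_{ab}\,y^a\dd y^b$ is a local solution. The local solutions vanish on $\Sigma$, so they can be glued by a partition of unity.

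Give $N_2=N_1\times\R^k$ the metric $\g_2=\g_1+\sum_j(\dd z_j+\theta_j)^2$, and identify $\Sigma$ with $\Sigma\times\{0\}$. The projection $N_2\to N_1$ is a Riemannian submersion with $\alpha=\frac14\sum_j\dd\theta_j\otimes\dd\theta_j$. Along $\Sigma$, its horizontal space is $TN_1$, and \eqref{eq:Phi} gives $3\alpha=\Pi^*(R+\omega-\kappa'\id)$ and $3\mathfrak b(\alpha)=\Pi^*\omega$. By \eqref{eq:bm}, the curvature operator $R_2$ of $\g_2$ satisfies
\begin{equation}\label{eq:R2}
R_2|_{\Lambda^2TN_1}=R_1-\Pi^*(R-\kappa'\id)\quad\text{along }\Sigma.
\end{equation}

We claim that $R_2-\kappa\id$ is positive-definite on $\Lambda^2H\oplus\Lambda^2T\Sigma$ if $\sigma$ is large. An element of this space has the form $\beta=\beta_1+\Lambda^2(\id,\dd\psi)\beta_2$, with $\beta_1,\beta_2\in\Lambda^2TM$, and $\Lambda^2\Pi(\beta)=\beta_1$. Let $c$ denote constants independent of $\sigma$. The component of $\beta$ in $\Lambda^2TM$ is $\beta_1+\beta_2$, its component in $TM\otimes TS$ has norm at most $c\sigma|\beta_2|$, and its component in $\Lambda^2TS$ has norm at least $\sigma^2|\beta_2|$. So \eqref{eq:R2} gives
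\begin{align*}
\langle(R_2-\kappa)\beta,\beta\rangle&\geq\langle(R-\kappa)(\beta_1+\beta_2),\beta_1+\beta_2\rangle-\langle(R-\kappa')\beta_1,\beta_1\rangle\\
&\qquad+(\sigma^4-c\sigma^2)|\beta_2|^2\\
&\geq(\kappa'-\kappa)|\beta_1|^2-c|\beta_1||\beta_2|+(\sigma^4-c\sigma^2)|\beta_2|^2.
\end{align*}
This proves the claim, and we fix such a $\sigma$.

\emph{Step 3: the remaining directions.} The composition $\pi\colon N_2\to M$ is a Riemannian submersion, whose horizontal space along $\Sigma$ is $H$. Write $\g_2=\pi^*\g+\g_{\mathcal V}$, and let $\rho$ be a smooth function equal to $\frac12d(\cdot,\Sigma)^2$ near $\Sigma$. For $\lambda>0$, the map $\pi$ is also a Riemannian submersion for the metric
\begin{equation*}
\overline\g=\pi^*\g+e^{-2\lambda\rho}\,\g_{\mathcal V}.
\end{equation*}
Along $\Sigma$, the tensor $h=\overline\g-\g_2$ and its first derivatives vanish, and $\nabla^2h=-2\lambda\Hess\rho\otimes\g_{\mathcal V}$. So the coordinate formula for curvature gives, along $\Sigma$,
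\begin{align*}
(k_{\overline R}-k_{R_2})(X,Y)&=-\tfrac12\big(\nabla^2_{X,X}h(Y,Y)+\nabla^2_{Y,Y}h(X,X)-2\nabla^2_{X,Y}h(X,Y)\big)\\
&=2\lambda\,(\Hess\rho\kn\g_{\mathcal V})(X,Y).
\end{align*}
Here $\Hess\rho=\sum\nu_i^2$ and $\g_{\mathcal V}=\sum\zeta_j^2$, where $\{\nu_i\}$ and $\{\zeta_j\}$ are orthonormal bases of the annihilators of $T\Sigma$ and $H$. The operator $T=\sum_{i,j}(\nu_i\wedge\zeta_j)\otimes(\nu_i\wedge\zeta_j)$ is positive-semidefinite. It satisfies the Bianchi identity, because each $\nu_i\wedge\zeta_j$ is decomposable. By Lemma~\ref{lem:kn}, it follows that $\overline R=R_2+\lambda T$ along $\Sigma$.

Choose a splitting $TN_2=H\oplus T\Sigma\oplus F$ at a point of $\Sigma$. In the dual splitting, the two annihilators are $H^*\oplus F^*$ and $(T\Sigma)^*\oplus F^*$. Their exterior products span all summands of $\Lambda^2T^*N_2$ other than $\Lambda^2H^*$ and $\Lambda^2(T\Sigma)^*$. Therefore $\ker T=\Lambda^2H\oplus\Lambda^2T\Sigma$, and $R_2-\kappa\id$ is positive-definite on $\ker T$ by Step 2. We finish with the first-order argument of \cite[Lemma 4.1]{bm}: since the unit sphere bundle of $\Lambda^2TN_2|_\Sigma$ is compact, $R_2+\lambda T>\kappa$ along $\Sigma$ for large $\lambda$. By continuity, $\overline R>\kappa$ on the disk bundle
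\begin{equation*}
\big\{(q,y,z)\in M\times S\times\R^k:d(y,\psi(q))^2+|z|^2<\delta^2\big\}
\end{equation*}
for small $\delta>0$.
\end{proof}

\begin{remark}\label{rem:closed}
In general, the total space cannot be closed. By B\"ohm and Wilking \cite{bw}, a closed manifold with $R>0$ is covered by a sphere. By Browder \cite{browder}, a connected fiber of a nontrivial fibration of a sphere has the homotopy type of $S^1$, $S^3$ or $S^7$. So a simply-connected base has cyclic $\pi_2$. The flag manifold $W^6=\mathsf{SU}(3)/\mathsf T^2$ has $\pi_2=\Z^2$, and it carries strongly positive curvature by \cite[Thm.~C]{bm}.
\end{remark}

\section{Applications and Open Questions}\label{sec:remarks}

We close with the obstructions stated in Theorem~\ref{thm:D}, and with two questions that our methods leave open.

\subsection{Obstructions to collapse}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The symmetric metric on $\CaP^2$ does not have strongly positive curvature \cite[Prop.~3.4]{bm}, so (i) follows from Theorem~\ref{thm:A}.

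For (ii), let $(M,\g)$ be closed, with $\sec>0$ and $\dim M\geq5$, and fix $q\in M$. By Zoltek \cite{zoltek}, see also \cite[Rem.~3.5]{bm}, there is an algebraic curvature operator on $T_qM$ with $\sec>0$ and $\str\leq0$. Subtracting a small multiple of $\id$ gives an operator $R'$ with $\sec>0$ and $\str<0$. Let $\vartheta\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. In normal coordinates at $q$, and for large $j$, set
\begin{equation*}
\g_j(v,w)=\g(v,w)-\tfrac13\vartheta_j(x)\big\langle(R'-R_q)(v\wedge x),w\wedge x\big\rangle,\qquad\vartheta_j(x)=\vartheta\big(\tfrac1j\log|x|\big).
\end{equation*}
These are smooth metrics, equal to $\g$ where $|x|\geq e^{-j}$. Since $|x||\partial\vartheta_j|+|x|^2|\partial^2\vartheta_j|\to0$ uniformly, we have $\g_j\to\g$ in $C^1$, and the curvature tensor of $\g_j$ on $\{|x|\leq e^{-j}\}$ is $(1-\vartheta_j)R_q+\vartheta_jR'+o(1)$. Hence $\g_j$ has $\sec>0$ for large $j$. Its curvature operator at $q$ is $R'$, which has $\str<0$. By Theorem~\ref{thm:A}, $(M,\g_j)$ is not a limit of manifolds of bounded dimension with $R\geq-\delta_i$, $\delta_i\to0$.
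\end{proof}

Theorem~\ref{thm:C} shows that the bound on $\str$ is all that submersions retain, but Remark~\ref{rem:closed} shows that closed total spaces are subject to further restrictions.

\begin{problem}
Which closed manifolds with strongly nonnegative curvature are Gromov--Hausdorff limits of closed manifolds with $R\geq-\delta_i$, $\delta_i\to0$?
\end{problem}

\subsection{Unbounded dimension}\label{subsec:dim}
Taking $r=\varepsilon_i^{1/(4\ell+4)}$ in \eqref{eq:final} gives, for large $i$,
\begin{equation*}
\str_M(q)\geq\kappa_i-2C_0\,m_i^{\ell}\,\varepsilon_i^{1/(4\ell+4)}.
\end{equation*}
So the dimensions in Theorem~\ref{thm:A} may tend to infinity, provided that the last term tends to $0$. Our proof uses volume and the Laplacian, and it says nothing about faster growth. The corresponding statement for $\sec\geq\kappa$ needs no such assumption, by Toponogov's theorem.

\begin{problem}
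Does Theorem~\ref{thm:A} hold with no restriction on $\dim N_i$?
\end{problem}

\end{document}
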